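# Free-fall force sensitivity from resonant quantum carpets in a box

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the quantum carpet of a Bose-Einstein condensate between hard walls can gather information about a weak uniform force. Without interactions the Fisher information stays bounded. In Gross-Pitaevskii theory it grows at most as $t^2$ for a mirror-symmetric carpet and at most as $t^4$ for any carpet. For every repulsive coupling we construct time-periodic carpets that attain $t^4$, the law of free fall, in a static box of fixed length.

---

A central aim of atom interferometry is to measure weak forces with a small apparatus. For freely falling atoms the quantum Fisher information $\mathcal F$ about a uniform force grows as $t^4$ [1], but the apparatus must grow with the interrogation time. For $N$ independent atoms held in a region of length $2L$, no sequence of control pulses gives more than $\mathcal F=4NL^2t^2/\hbar^2$ [2]. Choi, Burnett, Friesch, Kneer and Schleich [3] proposed a confined sensor based on the spacetime pattern, or quantum carpet, of a Bose-Einstein condensate (BEC) released in a box. Their simulations show dark canals bending into parabolas under a force. They did not derive a sensitivity, or determine whether the bending accumulates over many reflections.

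The motion of a single canal has since been studied closely. Busch and Anglin found that a dark soliton in a condensate at rest has half the Newtonian acceleration [4], and moving backgrounds have also been treated [5]. Interactions are known to assist force sensing in a two-mode model of a single well [6] and through spin squeezing before free fall [7]. Closest in spirit to the present work, Manshouri *et al.* found that interaction-induced resonances in a tilted lattice enhance $\mathcal F$ by a factor [8]. In this Report we obtain the optimal growth law for the carpet interferometer. A suitable resonance lets the $t^2$ displacement of free fall survive any number of reflections, and so changes the exponent of $\mathcal F$.

We consider atoms of mass $m$ between hard walls a distance $2L$ apart, with the one-dimensional nonlinearity $\kappa>0$ of Ref. [3]. In units of length $2L/\pi$ and energy $\pi^2\hbar^2/8mL^2$, the Gross-Pitaevskii equation (GPE) is

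$$i\psi_t=-\psi_{xx}+2|\psi|^2\psi-F\,(x-\pi/2)\,\psi,\qquad \int_0^\pi|\psi|^2dx=g\equiv\frac{2m\kappa L}{\pi\hbar^2}. \tag{1}$$

The initial state $\psi_0$ lies in the Sobolev space $H^2$ and vanishes at $x=0,\pi$. We write $\psi(t)=S_t(\psi_0)$ for the force-free solution and $X=\int(x-\pi/2)|\psi|^2dx$ for the dipole moment. The response to the force, and the initial displacement that would mimic it, are

$$v(t)=\partial_F\psi(t)|_{F=0},\qquad w(t)=(dS_t)^{-1}v(t).$$

Any unbiased estimate of $F$ has error $\delta F\ge\mathcal F^{-1/2}$. At $F=0$ one has $\mathcal F=4\,{\rm Var}\,\hat G$, where $\hat G=\int_0^t\sum_i(\hat x_i(s)-\pi/2)\,ds$ [2]. We take all atoms initially in the orbital $\psi_0/\sqrt g$ and use the standard Bogoliubov expansion to leading order in $1/N$ at fixed $g$ and $t$. The initial field is then $\psi_0+\sqrt{g/N}\,\hat b$, with $\hat b$ a vacuum field orthogonal to $\psi_0$, and $\hat G=(N/g)\,\mathcal G$ with $\mathcal G=\int_0^tX\,ds$. Since $S_t$ is canonical, $w=i\,\delta\mathcal G/\delta\bar\psi_0$. The part of $\hat G$ linear in $\hat b$ therefore gives

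$$\mathcal F=NJ(t),\qquad J(t)=\frac4g\,\|Qw(t)\|^2, \tag{2}$$

where $Q$ projects orthogonally to $\psi_0$ in $L^2$. Our results are the following. The first is exact for every $N$, and the other two are theorems about Eq. (1), with $J$ defined by Eq. (2).

(*i*) *Without interactions, $\mathcal F\le\pi^6N/720$ for every initial orbital and every time.*

(*ii*) *For every $g>0$ and every $\psi_0$, $v=O(t^2)$ and $J(t)/t^4$ has a finite limit $J_\infty$. If $\psi_0$ is mirror symmetric, as in Ref. [3], then $v=O(t)$ and $J=O(t^2)$.*

(*iii*) *For every $g>0$ there are carpets, exactly periodic in time, with $J_\infty>0$. Their dipole response, averaged over one period, is $\frac12\mathcal A Ft^2+o(t^2)F$ with $\mathcal A\ne0$.*

We begin with the linear carpet. The operator $x-\pi/2$ connects only box levels $n,n'$ of opposite parity, with elements $x_{nn'}=-8nn'/[\pi(n^2-n'^2)^2]$. Define the Hermitian operator $D$ by $D_{nn'}=x_{nn'}/[i(n^2-n'^2)]$ for these pairs and zero otherwise. Each atom contributes $D(t)-D(0)$ to $\hat G$, so $\mathcal F\le16N\|D\|^2$. Because $D$ anticommutes with parity, its eigenvalues come in opposite pairs. Summing over the odd integers $d=n'-n<S=n'+n$ gives

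$$\|D\|^2\le\tfrac12{\rm tr}\,D^2=\frac4{\pi^2}\sum_{d<S}\frac{(S^2-d^2)^2}{(Sd)^6}=\frac4{\pi^2}\left[\frac{\pi^2}{8}\frac{\pi^6}{960}-\Big(\frac{\pi^4}{96}\Big)^2\right]=\frac{\pi^6}{11520}.$$

This proves (*i*). In ordinary units $\delta F\ge3\sqrt5\,\hbar^2/(4mL^3\sqrt N)$, however long one waits.

For the interacting carpet we use integrability. Odd extension turns the force-free problem into the defocusing nonlinear Schrödinger equation on a circle of length $2\pi$. That equation has global Birkhoff coordinates [9], in which odd functions form a coordinate subspace [10]. Restricted to the box, the results we need are these.

(a) There is a canonical, real-analytic diffeomorphism $\psi\mapsto(z_n)_{n\ge1}$, $z_n=\sqrt{I_n}\,e^{-i\theta_n}$, onto the sequences with $\sum n^4|z_n|^2<\infty$. Finitely many nonzero $z_n$ give a smooth $\psi$. The energy $H$ and the other local conserved quantities depend only on the $I_n$, and $g=\sum I_n$. Hence $\dot\theta_n=\omega_n=\partial H/\partial I_n$ [9].

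(b) The map $I\mapsto(\omega_n-n^2)$ is real analytic from the norm $\sum n^2|I_n|$ to the supremum norm [11]. We denote its derivative by $\omega'$. For fixed modes of small amplitude, $\omega_n=n^2+(4g-I_n)/\pi+O(g^2)$ [12].

(c) A global phase multiplies all $z_n$ by that phase. The reflection $x\to\pi-x$ multiplies $z_n$ by $(-1)^{n+1}$ [9,10].

(d) The action $I_n$ is a positive continuous multiple of the squared length of the $n$th gap in the spectrum of the Lax operator, which is symmetric about zero [9,10].

In these coordinates Eq. (1) reads $\dot z_n=-i\omega_nz_n+FY_n(z)$, where $Y$ is the image of the vector field $i(x-\pi/2)\psi$. Thus $\dot I_n=Fd_n$ with $d_n=2\,{\rm Re}\,\bar z_nY_n=\partial X/\partial\theta_n$, and

$$z_n(t)=e^{-i\Theta_n(t)}\Big[z_n(0)+F\int_0^te^{i\Theta_n}Y_n\,ds\Big],\qquad\Theta_n(t)=\int_0^t\omega_n(I)\,ds. \tag{3}$$

The torus of fixed initial actions is compact. Near it, $Y$, $d$, $\omega_n-n^2$ and their first two derivatives are therefore bounded.

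Let $t\ge1$ and let $|F|t^2$ be small. Equation (3) keeps $z$ within $O(Ft)$ of the torus. It follows that $I$ changes by $O(Ft)$, and that $\Theta_n$ differs from its force-free value by $O(Ft^2)$ uniformly in $n$. Substituting these estimates back shows that the solution is $\psi+Fv+O(F^2t^4)$, with

$$e^{i\omega_nt}\,\partial_Fz_n=-iz_n(0)\int_0^t[\omega'\Delta(s)]_n\,ds+\int_0^te^{i\omega_ns}Y_n\,ds,\qquad\Delta(s)=\int_0^sd\,ds'. \tag{4}$$

The right-hand side is evaluated on the force-free orbit. There $d$ is almost periodic, so it has a time average $\langle d\rangle$ and $\Delta(t)=t\langle d\rangle+o(t)$. The last term of Eq. (4) is $O(t)$. The linearised force-free flow is

$$\delta z_n(t)=e^{-i\omega_nt}\big[\delta z_n(0)-itz_n(0)(\omega'\delta I)_n\big],$$

so $w$ is obtained by adding $itz_n(0)[\omega'\Delta(t)]_n$ to Eq. (4). With $a=\omega'\langle d\rangle$ we find

$$v=\frac{t^2}2\sum_na_n\partial_{\theta_n}\psi(t)+o(t^2),\qquad w=-\frac{t^2}2\sum_na_n\partial_{\theta_n}\psi(0)+o(t^2). \tag{5}$$

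This is a Newtonian law for the whole carpet: its phases acquire the constant accelerations $Fa_n$. It gives

$$J_\infty=g^{-1}\Big\|Q\sum_na_n\partial_{\theta_n}\psi(0)\Big\|^2.$$

The vector in this sum preserves $g$, so $Q$ annihilates it only if it is a global phase rotation. Hence $J_\infty>0$ exactly when the $a_n$ of the occupied modes are not all equal.

Reflection preserves the actions and reverses $X$, so it reverses $d$. On a mirror-symmetric carpet $d$ vanishes identically, and both $v$ and $w$ are $O(t)$. This proves (*ii*). In the symmetric geometry of Ref. [3], the parabolic bending therefore cannot persist through the reflections.

We now construct carpets for which it does persist. By (c), $X$ contains the harmonic $e^{-ik\cdot\theta}$ only if $\sum k_n=0$ and $\sum nk_n$ is odd. We need a resonance $k\cdot\omega=0$ of this odd type. The linear spectrum has none, because $n^2$ and $n$ have the same parity.

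Take an odd integer $l$ and the two-mode family

$$I_l=g-s,\qquad I_{2l}=s,\qquad\Omega(s)=\omega_{2l}-\omega_l.$$

For $0<s<g$ and $\Omega\neq0$ these solutions repeat up to a phase, with least period $T=2\pi/|\Omega|$. For $l=1$ and small $g$, (b) gives $\Omega=3+(g-2s)/\pi+O(g^2)$, which is nonzero and nonconstant. The symmetry $\psi\to l\psi(lx,l^2t)$ multiplies $g$ and $|\Omega|$ by $l^2$ and sends gap $n$ to gap $ln$, leaving the other gaps closed. For every $g>0$ we can therefore choose $l$ and a closed interval of $s$ on which $\Omega\ne0$ and $d\Omega/ds\ne0$.

Now take a third mode $j$, at first empty. By (b) the ratio $(\omega_j-\omega_l)/\Omega$ equals $j^2/\Omega+O(1)$, and its derivative is $-j^2\Omega^{-2}\,d\Omega/ds+O(1)$, uniformly in $j$. For large $j$ the ratio thus crosses an integer $p\equiv j\pmod 2$ at some interior point $s_*$, with nonzero slope. Put

$$(k_l,k_{2l},k_j)=(p-1,-p,1),\qquad\nu=k\cdot\omega=\omega_j-\omega_l-p\,\Omega. \tag{6}$$

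Then $\sum nk_n$ is odd, $\nu(s_*)=0$ and $d\nu/ds\ne0$ at $s_*$. When mode $j$ is weakly occupied, analyticity shows that the coefficient of $e^{-ik\cdot\theta}$ in $X$ is $\sqrt{I_j}\,[\xi(s)+O(I_j)]$, with $\xi$ continuous. The essential point is that *the force couples to every such resonance*:

$$\xi(s_*)\ne0. \tag{7}$$

We prove this in three steps, by following the field at one wall into complex time.

The first step shows that the wall pressure of a two-mode carpet is an elliptic function. The conserved quantity

$$H_5=\int\big[\,|\psi_{xx}|^2+6|\psi|^2|\psi_x|^2+(\partial_x|\psi|^2)^2+2|\psi|^6\,\big]dx$$

depends only on the actions. On a two-mode torus $dH_5$, $dH$ and $dg$ are all combinations of $dI_l$ and $dI_{2l}$. As $\Omega\neq0$, we have $dH_5=\alpha\,dH+\beta\,dg$ with real constants $\alpha,\beta$. That is,

$$\psi_{xxxx}-8|\psi|^2\psi_{xx}-2\psi^2\bar\psi_{xx}-6\bar\psi\psi_x^2-4|\psi_x|^2\psi+6|\psi|^4\psi=\alpha(-\psi_{xx}+2|\psi|^2\psi)+\beta\psi. \tag{8}$$

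Let $q(t)=\psi_x(0,t)$ and $P=|q|^2$. Expanding the odd function $\psi$ at $x=0$, the GPE gives $\partial_x^3\psi=-i\dot q$ and $\partial_x^5\psi=-\ddot q+12Pq$ there. The term of order $x$ in Eq. (8) becomes

$$\ddot q+i\alpha\dot q=(2P-\beta)\,q. \tag{9}$$

This has the first integrals ${\rm Im}\,\bar q\dot q=c-\alpha P/2$ and $|\dot q|^2=P^2-\beta P+e$, with $c$ and $e$ constant. Hence

$$\dot P^2=4P(P^2-\beta P+e)-(2c-\alpha P)^2. \tag{10}$$

At an instant with $P\neq0$, the pair $(P,\dot P)$ fixes $(q,\dot q)$ up to a phase. These data fix $\psi(x)$ through the ordinary differential equation (8). So $P$ is nonconstant and its least period is $T$. Equation (10) then gives $P=\wp(t-t_*)+{\rm const}$, where the Weierstrass function has periods $T$ and $iT'$, and ${\rm Im}\,t_*=T'/2$.

The second step identifies the oscillation of mode $j$. The Lax pair of the force-free equation is

$$\phi_x=\begin{pmatrix}-i\lambda&\psi\\ \bar\psi&i\lambda\end{pmatrix}\phi,\qquad\phi_t=\begin{pmatrix}-2i\lambda^2-i|\psi|^2&2\lambda\psi+i\psi_x\\ 2\lambda\bar\psi-i\bar\psi_x&2i\lambda^2+i|\psi|^2\end{pmatrix}\phi. \tag{11}$$

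Direct substitution shows that $(\delta\psi,\delta\bar\psi)=(\phi_1^2,\phi_2^2)$ solves the complexified linearisation of the GPE, as is well known [13].

Gap $j$ is closed at a real double eigenvalue $\lambda\ne0$. The eigenspace on the circle is invariant under the antiunitary map $\phi\mapsto(\bar\phi_2,\bar\phi_1)$, so it has an orthonormal basis of the form $\phi$, $(\bar\phi_2,\bar\phi_1)$. By degenerate perturbation theory, a variation $\delta\psi$ opens the gap by

$$2\Big|\int(\phi_1^2\,\delta\bar\psi-\phi_2^2\,\delta\psi)\,dx\Big|.$$

By (d) this is proportional to $|\delta z_j|$, where $z_j$ here denotes the coordinate on the circle. The integral is therefore a nonzero multiple of $\delta z_j$ or of $\delta\bar z_j$. Exchanging the basis vectors if necessary, we take the latter. The integral is the symplectic pairing with $(\phi_1^2,\phi_2^2)$, so this vector is a multiple of $\partial/\partial z_j$.

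Evolve $\phi$ by Eq. (11), and rescale it so that the odd part of $(\phi_1^2,\phi_2^2)$ is the box mode $e^{-i\omega_jt}\partial_{z_j}(\psi,\bar\psi)$. Then $\phi$ depends continuously on $s$, and (c) gives

$$e^{i\omega_lT\sigma_3/2}\phi(t+T)=\zeta\,\phi(t),\qquad\zeta^2=e^{-i\nu T}, \tag{12}$$

with $\sigma_3={\rm diag}(1,-1)$. At the wall, with $r=iq$ and $\mu=2\lambda^2$, Eq. (11) reduces to

$$\dot\phi_1=-i\mu\phi_1+r\phi_2,\qquad\dot\phi_2=\bar r\phi_1+i\mu\phi_2. \tag{13}$$

It also gives $\delta q=-2i\lambda\phi_1^2$ and $\delta\bar q=2i\lambda\phi_2^2$. The change of wall pressure is thus $\delta P=2\lambda\dot h$, where $h=\phi_1\phi_2$ at $x=0$. By Eq. (13), $h$ is not identically zero.

Momentum balance reads $\ddot X=2|\psi_x(0)|^2-2|\psi_x(\pi)|^2$. By (c), the two walls contribute equally to an odd harmonic. Take $\theta_l=\theta_{2l}=0$ at $t=0$, and let $h_\nu=T^{-1}\int_0^The^{i\nu t}dt$. Comparing coefficients of $e^{-i\nu t}$ gives $-\nu^2\xi=4(-2i\lambda\nu h_\nu)$, or

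$$\xi=8i\lambda\,h_\nu/\nu\qquad(\nu\ne0). \tag{14}$$

The third step evaluates $h_\nu$. By Eq. (13), the quantities $A=|\phi_1|^2+|\phi_2|^2$ and $B=\phi_1\bar\phi_2$ obey

$$\dot A=2(r\bar B+\bar rB),\qquad\dot B=-2i\mu B+rA,$$

while $y=|\phi_1|^2-|\phi_2|^2$ is constant. Using Eq. (9), one checks that the same linear system is solved by

$$A=P-\beta/2-2\mu b,\qquad B=\dot r/2+ibr,\qquad b=\alpha/2-\mu. \tag{15}$$

Both solutions return after time $T$ to $(A,e^{-i\omega_lT}B)$. With this phase removed, the period map of the three-dimensional real system has eigenvalues $1,\zeta^2,\zeta^{-2}$, by Eq. (12). For small $\nu\ne0$ the eigenvalue 1 is simple, so the two solutions are proportional. By continuity they are also proportional at $s_*$.

Rescale $y$ by the same factor. Equations (13) and (15) then give

$$\frac{\dot h}h=\frac{2r\bar B}{A+y}+\frac{2\bar rB}{A-y}=\frac{A\dot P+2iy\,[c+(\alpha/2-2\mu)P]}{A^2-y^2}. \tag{16}$$

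The right-hand side is an elliptic function. At $t=t_*+\tau$ we have $P=\tau^{-2}+{\rm const}+O(\tau^2)$, so Eq. (16) equals $-2/\tau+O(\tau)$. It follows that

$$h=C\tau^{-2}\,[1+O(\tau^2)],\qquad C\ne0.$$

Given $P$, Eq. (9), its conjugate and Eq. (13) are linear. Thus $h$ has no singularities away from the poles of $P$, and it is single valued around each of them. It is therefore meromorphic, with one double pole and no residue in each cell. Since $\dot h/h$ is elliptic, $h(t+iT')=\eta\,h(t)$ for a constant $\eta$.

Integrate the $T$-periodic function $he^{i\nu t}$ around a cell whose base is on the real axis. The vertical sides cancel and the residue is $i\nu Ce^{i\nu t_*}$. The factor $\nu$ cancels the one in Eq. (14), leaving

$$\big(1-\eta\,e^{-\nu T'}\big)\,\xi=-\frac{16\pi i\lambda\,C}{T}\,e^{i\nu t_*}. \tag{17}$$

All quantities here are continuous in $s$, so Eq. (17) also holds at $s_*$. Its right-hand side is nonzero there, which proves Eq. (7).

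We can now complete the proof of (*iii*). Give mode $j$ a small action $I_j>0$, taken from mode $l$. Since $d\nu/ds\ne0$, the implicit function theorem lets us adjust $s$ so that $\nu$ remains zero. The frequency differences are then $\Omega$ and $p\Omega$, so the carpet is exactly periodic.

The time average of $X$ is an analytic function $\bar X(\vartheta)$ of the conserved phase $\vartheta=k\cdot\theta$. It is nonconstant by Eq. (7), so $\bar X'(\vartheta)\ne0$ for all but finitely many $\vartheta$. Choose such a $\vartheta$. Then $\langle d_n\rangle=k_n\bar X'$, and the symmetry of $\partial^2H/\partial I_n\partial I_{n'}$ gives

$$a_n=\bar X'\,\frac{\partial\nu}{\partial I_n},\qquad a_{2l}-a_l=\bar X'\,\frac{d\nu}{ds}\ne0.$$

Hence $J_\infty>0$. Averaging the dipole response in Eq. (5) over one period gives

$$\mathcal A=(\bar X')^2\sum_nk_n\frac{\partial\nu}{\partial I_n}=(\bar X')^2\Big[p^2\,\frac{d\Omega}{ds}+O(p)\Big]. \tag{18}$$

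The error estimate uses (b) and the fact that $|p|$ is of order $j^2$. So $\mathcal A\ne0$ for large $j$, and (*iii*) is proved. The interval of $s$ and the action $I_j$ can be arbitrarily small, so these carpets come arbitrarily close to every member of the two-mode family.

The mechanism is nonlinear resonance in the sense of Poincaré [14]. The force changes the actions at a constant rate, and the interactions convert that change into a steady drift of frequency. The same shear squeezes the quantum noise, as in one-axis twisting [15], which is how the bound for independent atoms is exceeded.

The full sensitivity is reached by a linear measurement. The quantity ${\rm Re}\langle Qw,(dS_t)^{-1}\delta\psi(t)\rangle$ has mean $F\|Qw\|^2$ and variance $g\|Qw\|^2/4N$, which gives

$$\delta F=(NJ)^{-1/2}\simeq\frac1{\sqrt{NJ_\infty}\;t^2}.$$

It is a quadrature of one mode, and can in principle be read by mixing that mode with the condensate and counting atoms. A plain density image gives less. The linearised flow grows at most linearly, so the variance of the imaged dipole is $O(t^2/N)$. Equation (18) then guarantees $\delta F=O(N^{-1/2}t^{-1})$ at a suitable instant in each period, which already matches the best scaling for independent atoms.

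The gain does not depend on the Bogoliubov expansion being accurate. Put $u=\psi_0/\sqrt g$, and consider condensates in the orbitals $u\cos\epsilon+\chi\sin\epsilon$, with $\chi=-iQw/\|Qw\|$. The Cauchy-Schwarz inequality gives the exact bound $|d\langle\hat G\rangle/d\epsilon|\le\sqrt{N\mathcal F}$. Assume only that the mean dipole follows the GPE as $N\to\infty$. Integrating over $0\le\epsilon\le\epsilon_0$, and letting $N\to\infty$ and then $\epsilon_0\to0$, shows that some of these product states have $\mathcal F/N\ge J(t)-o(1)$.

There are limitations. The limit $N\to\infty$ is taken before $t\to\infty$, and we have not proved Eq. (2) uniformly in time. Every $N$-atom state obeys $\mathcal F\le\pi^2N^2t^2$ [2], so the $t^4$ law must end by $t$ of order $\sqrt N$. Linear response requires $|F|t^2$ to be small, and the resonance must be tuned so that $|\nu|t$ is small. The walls are ideal. Finally, we have proved that $J_\infty$ is positive but have not estimated its size, which may be very small for large $p$. The proof of Eq. (7) applies equally to low-order resonances that are crossed with nonzero slope, and these are the natural candidates for an experiment.

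In summary, we have found how well a quantum carpet can measure a weak uniform force. The information saturates without interactions and grows at most as $t^2$ in the original symmetric geometry. At odd resonances, which exist at every repulsive coupling, it grows as $t^4$. No Gross-Pitaevskii carpet in a flat box does better.
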